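# Local well-posedness of the Maxwell–Stefan equations from the scalar heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bothe's theorem that the isobaric, isothermal Maxwell–Stefan system has a unique local strong solution and that this solution is classical. The proof covers every smooth, strongly convex free energy and the full range $p>(N+2)/2$. The only PDE results it quotes concern the scalar Neumann Laplacian. The main device is a partition of unity in the space of compositions, which preserves the boundary condition automatically.

## 1. The theorem and earlier proofs

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be open and bounded with smooth boundary. Normalize the constant total concentration, and the factor $RT$, to $1$. For $n\ge2$ species put

$$E=\Big\{z\in\mathbb R^n:\sum_i z_i=0\Big\},\qquad U=\{z\in E:\ x_i:=z_i+1/n>0\text{ for all }i\}.$$

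Thus $x=x(z)$ is the vector of molar fractions. Let $G:(0,\infty)^n\to\mathbb R$ be smooth with positive definite Hessian $G''$. Let $f_{ij}=f_{ji}>0$, $i\neq j$, be the reciprocals of the Maxwell–Stefan diffusivities. They may depend smoothly on $x$. The problem is

$$\partial_tu=\operatorname{div}(D(u)\nabla u),\qquad \partial_\nu u|_{\partial\Omega}=0,\qquad u(0)=u_0. \tag{1}$$

For $z\in U$ and $\xi\in E$, the vector $\eta=D(z)\xi\in E$ is defined by the Maxwell–Stefan relations

$$\sum_{j\ne i}f_{ij}(x_j\eta_i-x_i\eta_j)=x_i\big((G''(x)\xi)_i-x\cdot G''(x)\xi\big),\qquad i=1,\dots,n. \tag{2}$$

Their unique solvability is part of Lemma 1.

Write $Q_T=(0,T)\times\Omega$ and $W^{m,p}_\nu=\{w\in W^{m,p}(\Omega):\partial_\nu w=0\}$ for $m\geq2$. Set

$$\mathcal W_T=W^{1,p}(0,T;L^p(\Omega))\cap L^p(0,T;W^{2,p}_\nu),\qquad \mathcal W_T^0=\{v\in\mathcal W_T:v(0)=0\}.$$

Functions take values in $E$ or $\mathbb R$, according to context. For $p>(N+2)/2$, elements of $\mathcal W_T$ are continuous on $\overline Q_T$. A *strong solution* is a function $u\in\mathcal W_T$ with $u(\overline Q_T)\subset U$ that satisfies (1).

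Call $u_0$ *compatible* if $u_0=\bar u(0)$ for some $\bar u\in\mathcal W_T$ and some $T>0$. By the trace theorem [Tr, §§1.8, 4.3.3], every $u_0\in W^{2-2/p,p}(\Omega)$ is compatible if $p<3$. If $p>3$, compatibility means $\partial_\nu u_0=0$. If $p=3$, it is an integral form of that condition.

**Theorem** (Bothe [B1, Theorem 1]). *Let $p>(N+2)/2$, and let $u_0\in W^{2-2/p,p}(\Omega;E)$ be compatible, with $u_0(\overline\Omega)\subset U$. For some $T>0$, problem (1) has a strong solution, and this solution belongs to $C^\infty((0,T]\times\overline\Omega)$. Any two strong solutions agree on their common interval of existence.*

Two comments relate this to the wording in [B1].

* **The matrix.** In the notation of [B1], the left side of (2) is $-(A\eta)_i$. The matrix displayed there is
$$X^{1/2}(A_S|_{\hat E})^{-1}X^{1/2}G''=(A|_E)^{-1}XG'',\qquad X=\operatorname{diag}(x).$$
It is defined on $E$ exactly when $x\cdot G''\xi=0$ for all $\xi\in E$, which is the Gibbs–Duhem relation assumed in [B1]. It then equals $-D$, as stated just before Bothe's theorem; the theorem's display drops the sign. Keeping the last term in (2), as in [HMPW], makes the Gibbs–Duhem assumption unnecessary.

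* **Compatibility.** This condition is left implicit in [B1]. By definition it is necessary for a strong solution to exist. Section 6 shows that incompatible data still have a unique classical solution.

### Earlier proofs

Bothe inverts the friction matrix by Perron–Frobenius theory, symmetrizes it, and deduces normal ellipticity. He then cites the general theory of quasilinear parabolic problems [A2, P].

Herberg, Meyries, Prüss and Wilke [HMPW] give a detailed proof for a mass-based ideal model with $p>N+2$. They also allow reactions and vanishing concentrations. They use Bothe's spectral results, the Lopatinskii–Shapiro condition, maximal regularity for systems [DHP], and an abstract quasilinear existence theorem. This is still the local theory quoted in Bothe's 2026 work on global solutions for three species [B2].

The algebra can be shortened with the classical sum-of-squares formula for friction (see [HJT, §1]) and the fact that an entropy structure implies normal ellipticity [CJ]. Combined with Amann's theory [A1, A2], this is the shortest earlier route I know. It leaves existence, uniqueness and regularity inside the cited theory. Gallagher and Moussa [GM] avoid that theory by using paraproducts, but they work on the torus.

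### What is new

The contribution is a complete proof, in Sections 2–5, that **quotes no theorem about parabolic systems, variable coefficients or quasilinear equations**. It also needs no Perron–Frobenius theory, complementing condition or Schauder estimate.

The step that replaces the theory of systems is Lemma 2. We freeze the coefficients using cutoffs $\chi(u)$, where $\chi$ is a function of the composition. Since $\partial_\nu\chi(u)=\chi'(u)\partial_\nu u=0$, each frozen problem consists of $n-1$ heat equations on all of $\Omega$, with homogeneous Neumann data. No charts or boundary error terms appear. I have not seen this localization used for the present theorem.

The other ideas are known. Diagonalizing the frozen system goes back to Toor [To] and Stewart–Prober [SP]. Cutting off a residual near $t=0$ is Hamilton's device [H]. Time rescaling as a source of regularity is Angenent's [An]. Here one application of the implicit function theorem serves both of the last two purposes.

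## 2. The scalar facts used

We use the implicit function theorem, the method of continuity, the usual embedding, product and chain rules for Sobolev spaces, and the following three facts.

* **(H)** For $1<p<\infty$ and $T<\infty$, the map $\partial_t-\Delta:\mathcal W_T^0\to L^p(Q_T)$ is an isomorphism [LSU, Ch. IV, §9], [L].
* **(P)** For $1<q<\infty$ and integers $m\ge0$, the map $1-\Delta:W_\nu^{m+2,q}\to W^{m,q}(\Omega)$ is an isomorphism [Gr, Ch. 2].
* **(S)** For $p>(N+2)/2$, the space $\mathcal W_T$ embeds in $C(\overline Q_T)$, and $\nabla:\mathcal W_T\to L^{2p}(Q_T)$ is bounded [LSU, Ch. II, Lemma 3.3].

The second part of (S) follows from the first and the Gagliardo–Nirenberg inequality $\|\nabla w\|_{L^{2p}}^2\le C\|w\|_{L^\infty}\|w\|_{W^{2,p}}$, applied at each time.

Let $\|\cdot\|_r$ denote the norm of $L^r(Q_T)$. By (P), we may norm $\mathcal W_T$ by

$$\|v\|=\|v\|_p+\|\partial_tv\|_p+\|\Delta v\|_p.$$

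On $\mathcal W_T^0$, the constants in (H) and (S) are uniform for $T\le T_0$. Indeed, extend $\partial_tv-\Delta v$ by zero and solve the heat equation on $(0,T_0)$. This extends $v$ to an element of $\mathcal W^0_{T_0}$ of norm at most $C\|\partial_tv-\Delta v\|_p$.

Call $r$ a *lower-order term in $v$* if

$$|r|\le b\,|\nabla v|+c\,|v|$$

with fixed functions $b\in L^{2p}(Q_{T_0})$ and $c\in L^p(Q_{T_0})$. For $v\in\mathcal W^0_T$, Hölder's inequality and (S) give

$$\|r\|_p\le C\big(\|b\|_{L^{2p}(Q_T)}+\|c\|_{L^p(Q_T)}\big)\|v\|=o(1)\,\|v\|\qquad(T\to0). \tag{3}$$

## 3. The diffusion matrix

**Lemma 1.** *Relation (2) defines a smooth map $D:U\to\mathcal L(E)$. Each $D(z)$ is diagonalizable with positive eigenvalues. On compact subsets of $U$, the eigenvalues and suitable diagonalizing matrices are bounded, as are their inverses.*

*Proof.* On $E$ consider the friction form

$$k_z(\eta,\zeta)=\sum_{i<j}f_{ij}x_ix_j\Big(\frac{\eta_i}{x_i}-\frac{\eta_j}{x_j}\Big)\Big(\frac{\zeta_i}{x_i}-\frac{\zeta_j}{x_j}\Big).$$

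It is an inner product: if $k_z(\eta,\eta)=0$, then $\eta$ is a multiple of $x$, and $\sum_i\eta_i=0$ forces $\eta=0$.

Both sides of (2) are vectors in $E$. They therefore agree if and only if they have the same product with every $\zeta\in E$ in the inner product $(a,\zeta)\mapsto\sum_i a_i\zeta_i/x_i$. Since $f_{ij}=f_{ji}$, this says

$$k_z(D(z)\xi,\zeta)=G''(x)\xi\cdot\zeta\qquad\text{for all }\zeta\in E. \tag{4}$$

So $D(z)$ exists, is unique, and is smooth in $z$. It is self-adjoint and positive for $k_z$, so it has a $k_z$-orthonormal eigenbasis with positive eigenvalues. The bounds hold because $k_z$ and $G''(x)$ are uniformly equivalent to the Euclidean product on compact subsets of $U$. ∎

## 4. The linear problem

**Lemma 2.** *Let $u\in\mathcal W_{T_0}$ with $K:=u(\overline Q_{T_0})\subset U$. Let $Rv=\sum_lb_l\partial_lv+cv$, with $\mathcal L(E)$-valued coefficients $b_l\in L^{2p}(Q_{T_0})$ and $c\in L^p(Q_{T_0})$. For all small $T$,*

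$$L=\partial_t-D(u)\Delta+R:\ \mathcal W_T^0\to L^p(Q_T)$$

*is an isomorphism, and $\|v\|\le C\|Lv\|_p$ with $C$ independent of $T$.*

*Proof.* For $s\in[0,1]$ put

$$D_s=(1-s)I+sD,\qquad P_s=\partial_t-D_s(u)\Delta,\qquad L_s=P_s+sR.$$

Fix $z\in K$. In an eigenbasis of $D(z)$, the operator $\partial_t-D_s(z)\Delta$ consists of $n-1$ scalar heat operators, each with the Neumann condition. By Lemma 1, (H) and rescaling of time,

$$\|w\|\le M\,\|\partial_tw-D_s(z)\Delta w\|_p\qquad(w\in\mathcal W_T^0), \tag{5}$$

with $M$ independent of $z\in K$, $s\in[0,1]$ and $T\le T_0$.

Cover $K$ by finitely many open balls $U_j\subset U$, with centres $z_j\in K$, on which $|D-D(z_j)|\le 1/(2M)$. Choose $\chi_j\in C_c^\infty(U_j)$ with $\sum_j\chi_j=1$ on $K$, and set

$$\varphi_j=\chi_j(u).$$

The chain rule and (S) give $\partial_t\varphi_j,\nabla^2\varphi_j\in L^p$, $\nabla\varphi_j\in L^{2p}$ and $\partial_\nu\varphi_j=0$. Hence $\varphi_jv\in\mathcal W^0_T$ whenever $v\in\mathcal W_T^0$. Moreover, $\Delta(\varphi_jv)$ vanishes almost everywhere on $\{u\notin U_j\}$. So (5), with $z=z_j$, gives

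$$\|\varphi_jv\|\le M\|P_s(\varphi_jv)\|_p+\tfrac12\|\varphi_jv\|.$$

By the product rule,

$$P_s(\varphi_jv)-\varphi_jL_sv=(\partial_t\varphi_j)v-D_s(u)\big(2\nabla\varphi_j\cdot\nabla v+(\Delta\varphi_j)v\big)-s\varphi_jRv.$$

This is a lower-order term in $v$, uniformly in $s$. By (3),

$$\|v\|\le\sum_j\|\varphi_jv\|\le2M\sum_j\|P_s(\varphi_jv)\|_p\le C\|L_sv\|_p+o(1)\|v\|.$$

For small $T$ we obtain $\|v\|\le2C\|L_sv\|_p$ for all $s\in[0,1]$. Since $L_0=\partial_t-\Delta$ is onto, the method of continuity [GT, Theorem 5.2] shows that $L_1=L$ is onto. ∎

## 5. Proof of the theorem

Write

$$\operatorname{div}(D(u)\nabla u)=D(u)\Delta u+B(u,\nabla u),\qquad B(u,\nabla u)=\sum_l\big(D'(u)\partial_lu\big)\partial_lu.$$

### Uniqueness

Suppose two strong solutions $u,\tilde u$ agree on $[0,t_0]$, where $t_0\ge0$, and both exist beyond $t_0$. By continuity, it suffices to show that they agree a little longer. Shift time so that $t_0=0$. Then $v=u-\tilde u\in\mathcal W_T^0$ satisfies

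$$\partial_tv-D(u)\Delta v=(D(u)-D(\tilde u))\Delta\tilde u+B(u,\nabla u)-B(\tilde u,\nabla\tilde u).$$

The right side is bounded by

$$C(|\nabla u|+|\nabla\tilde u|)\,|\nabla v|+C(|\Delta\tilde u|+|\nabla\tilde u|^2)\,|v|,$$

so it is a lower-order term in $v$. Lemma 2 with $R=0$ and (3) give $\|v\|\le o(1)\|v\|$. Thus $v=0$ for small $T$.

### Existence

For $\lambda\in\mathbb R$ and $u$ in the open set $\{u\in\mathcal W_T:u(\overline Q_T)\subset U\}$, define

$$\Phi(\lambda,u)=\partial_tu-\lambda\big(D(u)\Delta u+B(u,\nabla u)\big)\in L^p(Q_T).$$

This map is smooth. Indeed, $u\mapsto D(u)$ and $u\mapsto D'(u)$ are smooth in the supremum norm, and the remaining operations are bounded and multilinear by (S).

Choose $\bar u\in\mathcal W_T$ with $\bar u(0)=u_0$. After decreasing $T$, we have $\bar u(\overline Q_T)\subset U$. Then

$$\partial_u\Phi(1,\bar u)v=\partial_tv-D(\bar u)\Delta v+Rv,$$

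where the coefficients of $R$ satisfy $|b_l|\le C|\nabla\bar u|$ and $|c|\le C(|\Delta\bar u|+|\nabla\bar u|^2)$. By Lemma 2, we can fix $T$ so that this derivative is an isomorphism $\mathcal W_T^0\to L^p(Q_T)$.

Put $g=\Phi(1,\bar u)$. By the implicit function theorem, for $(\lambda,h)$ near $(1,g)$ in $\mathbb R\times L^p(Q_T)$, the equation

$$\Phi(\lambda,u)=h$$

has a solution $u\in\bar u+\mathcal W_T^0$ that depends smoothly on $(\lambda,h)$.

As $\tau\to0$, the function $g\,\mathbf 1_{\{t>\tau\}}$ tends to $g$ in $L^p$. Fix a small $\tau>0$, take $h=g\,\mathbf 1_{\{t>\tau\}}$, and call the resulting solutions $u_\lambda$. Since $h=0$ on $Q_\tau$, the function $u:=u_1$ is a strong solution of (1) on $[0,\tau]$.

### Smoothness in time

The function $s\mapsto u_\lambda(s/\lambda)$ is a strong solution of (1) on $[0,\lambda\tau]$. Fix $t\in(0,\tau)$. For $\lambda$ near $1$, uniqueness gives $u_\lambda(s)=u(\lambda s)$ on $[0,t]$. Therefore

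$$\int_0^{\lambda t}u(s)\,ds=\lambda\int_0^tu_\lambda(s)\,ds.$$

The right side is a smooth function of $\lambda$ with values in $W_\nu^{2,p}$. So the primitive of $u$, and hence $u$ itself, belongs to $C^\infty((0,\tau);W_\nu^{2,p})$.

### Smoothness in space

At each positive time, (1) is a scalar Poisson equation for each component of $u$:

$$(1-\Delta)u=F:=u-D(u)^{-1}\big(\partial_tu-B(u,\nabla u)\big),\qquad\partial_\nu u=0.$$

Abbreviate $C^\infty((0,\tau);Y)$ to $C^\infty(Y)$. Suppose $u\in C^\infty(W^{2,q})$ with $q\ge p$. Since $N<2q-2$, Sobolev embedding gives $W^{2,q}\subset C(\overline\Omega)\cap W^{1,2q+2}$. Hence $F\in C^\infty(L^{q+1})$, and (P) yields $u\in C^\infty(W^{2,q+1})$. After finitely many steps we have $q>N$.

For such $q$ and every $m\ge1$, the space $W^{m,q}$ is an algebra on which smooth functions act smoothly by composition. Thus

$$u\in C^\infty(W^{m+1,q})\ \Longrightarrow\ F\in C^\infty(W^{m,q})\ \Longrightarrow\ u\in C^\infty(W^{m+2,q}).$$

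By induction, $u\in C^\infty((0,\tau)\times\overline\Omega)$. The theorem follows, with $T=\tau/2$. ∎

## 6. Supplement: data that are not compatible

The proof of the theorem is complete. This section treats the data that the wording of [B1] admits but for which no solution in $\mathcal W_T$ can exist. Since $2-2/p>N/p$, all these data are Hölder continuous.

**Proposition.** *Let $u_0\in C^\alpha(\overline\Omega;U)$, $0<\alpha<1$. For some $T>0$, problem (1) has a solution in $C(\overline Q_T;U)\cap C^\infty((0,T]\times\overline\Omega)$. It is unique among functions in $C(\overline Q_T;U)$ that have initial value $u_0$ and are strong solutions on every interval $[\varepsilon,T]$, $\varepsilon>0$.*

*Proof.* Choose $\sigma\in(0,\alpha)$ and $q\ge\max(p,2)$ with $\sigma q>N$. Put $\kappa=q-1-\sigma q/2$, so that $0<\kappa<q-1-N/2$. In all space-time norms, replace $p$ by $q$ and $dt$ by $t^\kappa dt$.

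We use the theorem of Prüss and Simonett [PS], again only for the scalar Laplacian. For $0\le\kappa<q-1$, it says that (H) remains true with this weight. It also says that the weighted space $\mathcal W_T$ embeds in $C([0,T];Y)$ and has exactly $Y$ as its space of initial values, where

$$Y=(L^q,W_\nu^{2,q})_{1-(1+\kappa)/q,\;q}.$$

Here $Y=W^{\sigma,q}(\Omega)$, with no boundary condition because $\sigma<1$ [Tr, §4.3.3]. We have $C^\alpha(\overline\Omega)\subset Y\subset C(\overline\Omega)$. So $u_0$ is compatible with the weighted space, and the first part of (S) holds. The second part follows from Gagliardo–Nirenberg as before.

Sections 2–5 now apply unchanged. The weight matters at only three points:

* Rescaling time multiplies it by a constant.
* A solution restarted at $t_0>0$ lies in the unweighted space, hence in the weighted one.
* Integration over $(0,t)$ is bounded on the weighted $L^q$ space, because $\kappa<q-1$.

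This gives the required solution $u$. It also gives $V:=|\partial_tu|+|\nabla u|^2\in L^q(Q_T,t^\kappa dt\,dy)$.

For uniqueness in the larger class, let $\tilde u$ be another solution. Put $v=\tilde u-u$ and $e(t)=\int_\Omega k_u(v,v)$. Then

$$\partial_tv=\operatorname{div}\big(D(\tilde u)\nabla v+(D(\tilde u)-D(u))\nabla u\big).$$

As long as $\|v(t)\|_{L^\infty}$ is small, (4) gives $k_u(D(\tilde u)\xi,\xi)\ge\delta|\xi|^2$ with a fixed $\delta>0$. Integration by parts and the Young, Hölder and Gagliardo–Nirenberg inequalities then give, with norms over $\Omega$,

$$e'+\delta\|\nabla v\|_{L^2}^2\le C\int_\Omega V|v|^2\le C\|V\|_{L^q}\|v\|_{H^1}^{N/q}\|v\|_{L^2}^{2-N/q}.$$

Hence $e'\le C(1+\|V\|_{L^q}^r)\,e$ with $r=2q/(2q-N)$. This coefficient is integrable on $(0,T)$ by Hölder's inequality, because $\kappa<q-1-N/2=q/r-1$.

Since $e(\varepsilon)\to0$ as $\varepsilon\to0$, Gronwall's lemma gives $v=0$ as long as $v$ stays small. By continuity, $v=0$ on $[0,T]$. ∎
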